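\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[The Bondi Energy and the Curvature Flux]{A Short Proof of the Curvature Flux Bound on the Bondi Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C30 (Primary) 35Q75, 53C18, 53C21 (Secondary)}

\begin{abstract}
Alexakis and Shao proved that an infinite vacuum null cone which is close to a Schwarzschild cone, at the level of the weighted $L^2$-curvature flux, has asymptotically round cuts whose Bondi energy and rate of energy loss are controlled by the flux.
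We give a short proof of this theorem.
Like the original, it starts from their earlier estimates for the connection coefficients, but it uses them in one foliation only and needs no further Besov space estimates.
The main tools are an exact formula for the Hawking mass of a graph and an elementary uniformization estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mc{N}$ be a smooth null hypersurface in a four-dimensional vacuum spacetime, which begins at a $2$-sphere $\mc{S}$ and extends to infinity.
Suppose that its curvature flux and its initial data are close to those of a shear-free Schwarzschild cone.
In \cite{AS1}, building on \cite{KR, Shao}, Alexakis and Shao bounded the connection coefficients of a geodesic foliation of $\mc{N}$.
The leaves of that foliation need not become round, so their Hawking masses need not tend to a Bondi energy.
In the sequel \cite{AS2}, they constructed asymptotically round cuts and controlled the physical quantities measured along them.

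The purpose of this paper is to give a simpler proof of the main theorem of \cite{AS2}.
We keep its starting point, the main estimate of \cite{AS1}, which is stated below as Theorem \ref{thm.input} and is not reproved.
Everything after that point is proved here from the null structure equations and classical facts.
No result of \cite{AS2} is used.

\subsection{Main Quantities} \label{sect.quantities}

Let $\g$, $D$, and $\Rm$ be the spacetime metric, connection, and curvature.
Fix an affine parameter $s$ on the generators, with $s = 1$ on $\mc{S}$, and identify $\mc{N}$ with $[1, \infty) \times \mc{S}$.
Set $L = \partial_s$, and let $\ul{L}$ be the null normal of the level spheres with $\g (L, \ul{L}) = -2$.
We write $g = g_s$ for the induced metrics, $\gamma_0$ for the one on $\mc{S}$, and $\nabla$ for their connections.
For $X, Y$ tangent to the level spheres, put
\begin{gather*}
\chi (X, Y) = \g (D_X L, Y), \qquad \ul{\chi} (X, Y) = \g (D_X \ul{L}, Y), \qquad \zeta (X) = \tfrac{1}{2} \g (D_X L, \ul{L}), \\
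\alpha (X, Y) = \Rm (L, X, L, Y), \qquad \beta (X) = \tfrac{1}{2} \Rm (L, X, L, \ul{L}), \qquad \rho = \tfrac{1}{4} \Rm (L, \ul{L}, L, \ul{L}), \\
\ul{\beta} (X) = \tfrac{1}{2} \Rm (\ul{L}, X, \ul{L}, L), \qquad \sigma = \tfrac{1}{4} {}^\star \Rm (L, \ul{L}, L, \ul{L}).
\end{gather*}
A hat denotes the traceless part.
The expansion and the mass aspect function are
\[ \theta = \tr_g \chi, \qquad \mu = - \dv_g \zeta - \rho + \tfrac{1}{2} \langle \hat{\chi}, \hat{\ul{\chi}} \rangle_g . \]

A \emph{cut} is a smooth graph $\Sigma = \{ s = f \}$ over $\mc{S}$.
We identify each cut with $\mc{S}$ along the generators, so that tensors on different cuts can be compared.
Let $g_\Sigma$, $K_\Sigma$, and $4 \pi r_\Sigma^2$ be its metric, Gauss curvature, and area.
Let $\chi_\Sigma$, $\ul{\chi}_\Sigma$ be its second fundamental forms for a pair of null normals with inner product $-2$, the first being tangent to $\mc{N}$.
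By the Gauss--Bonnet theorem, its Hawking mass is
\begin{equation} \label{eq.hawking}
m_{\rm H} (\Sigma) = \frac{r_\Sigma}{2} \Big( 1 + \frac{1}{16 \pi} \int_\Sigma \tr \chi_\Sigma \tr \ul{\chi}_\Sigma \Big) = \frac{r_\Sigma}{8 \pi} \int_\Sigma \Big( K_\Sigma + \frac{1}{4} \tr \chi_\Sigma \tr \ul{\chi}_\Sigma \Big) .
\end{equation}

Consider cuts $\Sigma^y$ going to infinity, whose normalized metrics $h^y = r_{\Sigma^y}^{-2} g_{\Sigma^y}$ become round and tend to $\gamma_\infty$.
Scale their null normals so that $r_{\Sigma^y} \tr \chi_{\Sigma^y} \to 2$.
Following \cite{AS2}, the \emph{Bondi energy} and the \emph{rate of energy loss} are
\begin{equation} \label{eq.bondi}
E_{\rm B} = \lim_{y \to \infty} m_{\rm H} (\Sigma^y), \qquad \dot{E}_{\rm B} = - \frac{1}{8 \pi} \int_{\mc{S}} | \hat{\Xi} |_{\gamma_\infty}^2 \, dV_{\gamma_\infty}, \qquad \Xi = \lim_{y \to \infty} r_{\Sigma^y}^{-1} \ul{\chi}_{\Sigma^y} .
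\end{equation}

\subsection{The Results}

Below, $H^a (h)$ and $B^0 (h)$ are the geometric Sobolev and Besov spaces of \cite[Sect.~2.2]{AS1}, defined from the spectral decomposition of $\Delta_h$.
The $H^a (h)$-norm is equivalent to $\| (1 - \Delta_h)^{a/2} \cdot \|_{L^2 (h)}$.
The $B^0$-norm, which is the sum of the $L^2$-norms of the dyadic pieces, appears only in the hypotheses.

\begin{theorem}[Alexakis--Shao \cite{AS2}] \label{thm.main}
Let $0 \leq m < 1/2$, and let $\mc{S}$ have area $4 \pi$.
Suppose that the following hold for some $\Gamma > 0$:
\begin{itemize}
\item The curvature satisfies
\[ \int_1^\infty \!\! \int_{\mc{S}} \Big[ | s^2 \alpha |_g^2 + | s^2 \beta |_g^2 + \Big| s \Big( \rho + \frac{2m}{s^3} \Big) \Big|^2 + | s \sigma |^2 + | \ul{\beta} |_g^2 \Big] dV_g \, ds \leq \Gamma^2 . \]
\item The data on $(\mc{S}, \gamma_0)$ satisfy
\begin{align*}
\| \theta - 2 \|_{L^\infty} + \| \chi - \gamma_0 \|_{H^{1/2}} + \| \zeta \|_{H^{1/2}} &\leq \Gamma, \\
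\| \ul{\chi} + (1 - 2m) \gamma_0 \|_{B^0} + \| \nabla \theta \|_{B^0} + \| \mu - 2m \|_{B^0} &\leq \Gamma .
\end{align*}
\end{itemize}
If $\Gamma$ is small enough, then there are cuts $\Sigma^y$, $y \in [1, \infty)$, which go to infinity, smoothly foliate the end of $\mc{N}$, and have the following properties:
\begin{itemize}
\item The $h^y$ converge uniformly to a metric $\gamma_\infty$, which is also a uniform limit of smooth metrics of curvature $1$. Moreover,
\begin{equation} \label{eq.round}
\lim_{y \to \infty} \| r_{\Sigma^y}^2 K_{\Sigma^y} - 1 \|_{H^{-1/2} (h^y)} = 0 .
\end{equation}
\item The Bondi energy exists, and $| E_{\rm B} - m | \lesssim \Gamma$.
\item The limit $\Xi$ exists in $L^2$, and $| \dot{E}_{\rm B} | \lesssim \Gamma^2 \leq \Gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{AS2}, the constants and the threshold for $\Gamma$ may depend on the geometry of $(\mc{S}, \gamma_0)$.
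Here this happens only through Theorem \ref{thm.input} and through the constant in the Sobolev inequality
\begin{equation} \label{eq.sobolev}
\| u \|_{L^4} \leq C_0 ( \| \nabla u \|_{L^2} + \| u \|_{L^2} ) .
\end{equation}
The regularity parameters on which \cite{AS1} depends control $C_0$; see \cite[Sect.~2]{Shao}.
\end{remark}

\begin{remark}
The statement in \cite{AS2} does not assert that the cuts form a foliation.
It gives $\Gamma$ in place of $\Gamma^2$ in the last bound, although the proof there also yields $\Gamma^2$.
\end{remark}

\subsection{Ideas of the Proof}

In \cite{AS2}, each cut is a leaf of a new geodesic foliation.
The results of \cite{AS1} are applied to all of these foliations, which requires uniform Besov and Lipschitz bounds for the functions defining them.
The foliations are then compared with one another through their evolution equations.

We instead treat the cuts as graphs $\{ s = \lambda e^v \}$, and we send $\lambda \to \infty$ with the smooth \emph{distortion function} $v$ held fixed.
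Three observations make this work.
\begin{itemize}
\item On a graph, the integrand in \eqref{eq.hawking} equals $\mu$ plus a divergence plus three explicit terms (Proposition \ref{thm.identity}).
These terms contain no curvature and only first derivatives of $v$.
The limit of the Hawking masses can thus be read off, and the same identity gives the limit of the Gauss curvatures.
\item The limits are continuous in $v$ for an $H^2$-type norm.
By a diagonal argument, it suffices to uniformize the rough metric at infinity \emph{approximately}, using smooth functions whose Lipschitz norms may blow up.
\item The level spheres have curvature only in $H^{-1/2}$ uniformly, but along a suitable sequence of them the normalized curvature converges in $L^2$.
These spheres can be uniformized directly, with no preliminary smoothing.
\end{itemize}

Several ingredients come from earlier work.
The reduction to a uniformization problem at infinity is that of \cite{AS2}.
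The second fundamental forms of graphs are computed in \cite{Sauter, AS2, MS}.
Mars and Soria \cite{MS} found the limit of the Hawking mass along general foliations under pointwise asymptotic assumptions, and suggested that such formulas could be useful in the setting of \cite{AS2}.
Our formula \eqref{eq.E} is a low regularity counterpart of theirs.
Roesch \cite[Sect.~4]{Roesch} expressed a related flux function of a graph in terms of a background foliation, and Proposition \ref{thm.identity} is an identity of the same kind.

Estimates like Lemma \ref{thm.unif} are known; see \cite{AS2, KS, Wolff, Graf}.
We include a short proof so that the argument is complete.
It combines Lichnerowicz's eigenvalue bound with test functions in the manner of Hersch \cite{Hersch} and Reilly (for the light cone, see \cite{PR}).
The normalization by a Lorentz boost is the one used by Wolff \cite{Wolff}, and the final linearization is standard; compare \cite{KS}.

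\section{Preliminaries}

From now on, we assume the hypotheses of Theorem \ref{thm.main}, with $\Gamma$ small.

\subsection{The Geodesic Foliation}

A tensor field tangent to the level spheres is regarded as an $s$-dependent tensor field on $\mc{S}$.
Its restriction to the cut $\{ s = f \}$ is $\Psi |_\Sigma (x) = \Psi (f (x), x)$.
In coordinates on $\mc{S}$, we have $\partial_s g = 2 \chi$ and
\begin{equation} \label{eq.frame}
D_L L = 0, \quad D_a L = D_L \partial_a = \chi_a{}^b \partial_b - \zeta_a L, \quad D_a \partial_b = \nabla_a \partial_b + \tfrac{1}{2} \ul{\chi}_{ab} L + \tfrac{1}{2} \chi_{ab} \ul{L} .
\end{equation}
We need four of the vacuum structure equations (see \cite[Sect.~2]{KR} or \cite[Prop.~4.1]{AS1}).
With all contractions taken using $g$, and with $K$ the Gauss curvature, they read
\begin{gather}
\label{eq.transport} \partial_s \hat{\chi}_a{}^b = - \theta \hat{\chi}_a{}^b - \alpha_a{}^b, \qquad \partial_s \zeta_a = - \chi_a{}^b \zeta_b - \beta_a, \\
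\label{eq.codazzi} \dv \hat{\chi} = \tfrac{1}{2} \nabla \theta + \tfrac{1}{2} \theta \zeta - \hat{\chi} \cdot \zeta - \beta, \\
\label{eq.gauss} K + \tfrac{1}{4} \theta \tr \ul{\chi} = - \rho + \tfrac{1}{2} \langle \hat{\chi}, \hat{\ul{\chi}} \rangle .
\end{gather}
The right-hand side of \eqref{eq.gauss} equals $\mu + \dv \zeta$.
The Gauss equation \eqref{eq.gauss} is valid on every cut, with that cut's own null normals.

We use the renormalized variables of \cite{AS1}, namely $t = 1 - s^{-1} \in [0, 1)$ and
\begin{gather*}
\gamma = s^{-2} g, \qquad H = \chi - s \gamma, \qquad Z = s \zeta, \qquad \ul{H} = s^{-1} \ul{\chi} + (1 - 2m s^{-1}) \gamma, \\
M = s^3 \mu - 2m, \qquad N = \nabla \tr_\gamma H .
\end{gather*}
Then $\partial_t \gamma = 2H$ and $s \theta = 2 + s^{-1} \tr_\gamma H$.
The metrics $g$ and $\gamma$ have the same connection on each level sphere.
Except in Section \ref{sect.graph}, unlabeled contractions refer to $\gamma$, and $\Psi_t$ is the value of $\Psi$ at parameter $t$.

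\subsection{Control of the Null Geometry}

The $L^{q, p}_{x, t}$-norm of $\Psi$ is obtained by taking the $L^p (dt)$-norm of $| \Psi |$ along each generator and then the $L^q$-norm over $\mc{S}$.
We write $L^2_{t, x}$ for $L^{2, 2}_{x, t}$.
The covariant derivative $\nabla_t \Psi$ is $\partial_t \Psi$ corrected by one contraction with $H$ for each index, so that $| \nabla_t \Psi - \partial_t \Psi | \lesssim | H | | \Psi |$.
The following is part of the main theorem of \cite{AS1}.

\begin{theorem}[{\cite[Thm.~5.1]{AS1}}] \label{thm.input}
Under the hypotheses of Theorem \ref{thm.main}, with $\Gamma$ sufficiently small,
\begin{align*}
\| \tr H \|_{L^\infty} + \| (H, Z) \|_{L^{\infty, 2}_{x, t}} + \| (H, Z) \|_{L^{4, \infty}_{x, t}} + \| (\ul{H}, M, N) \|_{L^{2, \infty}_{x, t}} &\lesssim \Gamma, \\
\| (\nabla H, \nabla Z, \nabla_t H, \nabla_t Z, \nabla_t \ul{H}) \|_{L^2_{t, x}} + \| (\nabla_t M, \nabla_t N) \|_{L^{2, 1}_{x, t}} &\lesssim \Gamma .
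\end{align*}
\end{theorem}

Let $\mc{K}_t$ be the Gauss curvature of $\gamma_t$, and let the tensor $\Theta_t$ be the difference between the connections of $\gamma_t$ and $\gamma_0$.
The first two parts of the next lemma are essentially \cite[Cor.~5.2]{AS1}.

\begin{lemma} \label{thm.limits}
The following statements hold.
\begin{enumerate}
\item[(a)] The $\gamma_t$ converge uniformly to a continuous metric $\gamma_1$, and $| \gamma_t - \gamma_0 | \lesssim \Gamma$.
\item[(b)] Each $\Psi \in \{ \Theta, H, Z, \ul{H}, M, N \}$ satisfies $\| \Psi \|_{L^{2, \infty}_{x, t}} \lesssim \Gamma$ and has a limit $\Psi_1$, with
\[ \| \Psi_1 \|_{L^2} \lesssim \Gamma, \qquad \lim_{\tau \to 1} \Big\| \sup_{t \geq \tau} | \Psi_t - \Psi_1 | \Big\|_{L^2} = 0 . \]
\item[(c)] There is a sequence $t_n \to 1$ such that $\mc{K}_{t_n} \to \mc{K}_1 := 1 - \frac{1}{2} \tr_{\gamma_1} \ul{H}_1$ in $L^2$.
\end{enumerate}
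\end{lemma}

\begin{proof}
For a fixed vector $X \neq 0$ we have $| \partial_t \log \gamma (X, X) | \leq 2 | H |$.
Since $\int_\tau^1 | H | \, dt \lesssim \Gamma (1 - \tau)^{1/2}$, this proves (a).
In particular, all the $\gamma_t$ define equivalent Lebesgue norms, and \eqref{eq.sobolev} holds for them with a uniform constant.

Next, $\Theta_0 = 0$ and $\partial_t \Theta^c_{ab} = \gamma^{cd} ( \nabla_a H_{bd} + \nabla_b H_{ad} - \nabla_d H_{ab} )$.
For the other fields,
\[ \int_0^1 | \partial_t \Psi | \, dt \lesssim \int_0^1 | \nabla_t \Psi | \, dt + \Gamma \sup_t | \Psi | . \]
In every case, $\int_0^1 | \partial_t \Psi | \, dt$ has $L^2$-norm $O (\Gamma)$, and (b) follows by dominated convergence.

In the renormalized variables, \eqref{eq.gauss} becomes
\[ \mc{K}_t = \Big( 1 + \frac{\tr H}{2s} \Big) \Big( 1 - \frac{1}{2} \tr \ul{H} - \frac{2m}{s} \Big) + \frac{2m + M + \dv Z}{s} . \]
Thus $\mc{K}_t - (1 - t) \dv Z_t \to \mc{K}_1$ in $L^2$.
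As $\| \nabla Z_t \|_{L^2}$ is square integrable in $t$ and $(1 - t)^{-1}$ is not, $(1 - t) \| \nabla Z_t \|_{L^2}$ tends to zero along some sequence $t_n \to 1$.
\end{proof}

For $v \in C^\infty (\mc{S})$, we can now define
\[ \nabla^2_{\gamma_1} v = \nabla^2_{\gamma_0} v - \Theta_1 \cdot dv, \qquad \Delta_{\gamma_1} v = \tr_{\gamma_1} \nabla^2_{\gamma_1} v, \]
both of which lie in $L^2$, as well as the norm
\[ \| v \|_\ast = \| \nabla^2_{\gamma_1} v \|_{L^2} + \| dv \|_{L^4} + \| v \|_{L^\infty} . \]

\subsection{Reduction to Two Lemmas}

The first lemma supplies the distortion functions.
It is proved in Section \ref{sect.distortion}.

\begin{lemma} \label{thm.distortion}
There is a $\| \cdot \|_\ast$-Cauchy sequence $v_n \in C^\infty (\mc{S})$, with $\| v_n \|_\ast \lesssim \Gamma$, whose uniform limit $w$ has the following properties:
\begin{itemize}
\item $\Delta_{\gamma_1} v_n \to \mc{K}_1 - e^{2w}$ in $L^2$.
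\item $e^{2w} \gamma_1$ is a uniform limit of smooth metrics of curvature $1$.
\end{itemize}
\end{lemma}

The second lemma, proved in Section \ref{sect.convergence}, computes the limits for a fixed distortion function.
For $v \in C^\infty (\mc{S})$, contracting with $\gamma_1$, define
\begin{align}
\notag r [v] &= \Big( \frac{1}{4 \pi} \int_{\mc{S}} e^{2v} \, dV_{\gamma_1} \Big)^{1/2}, \\
\label{eq.E} E [v] &= \frac{r [v]}{8 \pi} \int_{\mc{S}} e^{-v} \Big( 2m + M_1 - \frac{1}{2} \langle N_1, dv \rangle \Big) dV_{\gamma_1}, \\
\label{eq.Xi} \Xi [v] &= \ul{H}_1 - \gamma_1 + 2 \nabla^2_{\gamma_1} v - 2 \, dv \otimes dv + | dv |^2 \gamma_1 .
\end{align}
For a $2$-form $\omega$ on $\mc{S}$, put $\| \omega \|_{H^{-1/2}} = \sup \{ \int \phi \, \omega : \| \phi \|_{H^{1/2} (\gamma_0)} \leq 1 \}$.

\begin{lemma} \label{thm.convergence}
Let $v \in C^\infty (\mc{S})$, and let $\Sigma = \{ s = \lambda e^v \}$, with first null normal $e^v L$.
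As $\lambda \to \infty$, the following hold, uniformly for $v$ in any $C^2$-bounded set:
\begin{enumerate}
\item[(i)] $\lambda^{-2} g_\Sigma \to e^{2v} \gamma_1$ and $\lambda \tr \chi_\Sigma \to 2$ in $L^\infty$, and $\lambda^{-1} r_\Sigma \to r [v]$.
\item[(ii)] $\lambda^{-1} \ul{\chi}_\Sigma \to \Xi [v]$ in $L^2$.
\item[(iii)] $m_{\rm H} (\Sigma) \to E [v]$.
\item[(iv)] $K_\Sigma \, dV_{g_\Sigma} \to ( \mc{K}_1 - \Delta_{\gamma_1} v ) \, dV_{\gamma_1}$ in $H^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Each line segment $[v_n, v_{n+1}]$ is bounded in $C^2$.
Hence we can choose numbers $y_n$, with $y_1 \geq 3$ and $y_{n+1} \geq 2 y_n$, such that all the errors in Lemma \ref{thm.convergence} are at most $1/n$ when $\lambda \geq y_n$ and $v \in [v_n, v_{n+1}]$.
Fix a smooth $\varphi : \R \to [0, 1]$ which equals $0$ near $(-\infty, 1]$ and $1$ near $[2, \infty)$, and define
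\[ v^y = v_n + \varphi (y / y_n) (v_{n+1} - v_n) \quad \text{for } y_n \leq y \leq y_{n+1}, \qquad \Sigma^y = \{ s = y e^{v^y} \} . \]
Since $| v^y | + | y \, \partial_y v^y | \lesssim \Gamma$, the function $y e^{v^y}$ has positive $y$-derivative and tends uniformly to infinity.
So the $\Sigma^y$, $y \geq y_1$, foliate the end of $\mc{N}$.
A final translation of $y$ will make the parameter range $[1, \infty)$.

As $y \to \infty$, the family $v^y$ is $\| \cdot \|_\ast$-Cauchy, with $v^y \to w$ uniformly and $\Delta_{\gamma_1} v^y \to \mc{K}_1 - e^{2w}$ in $L^2$.
The metric $\gamma_\infty = e^{2w} \gamma_1$ has area $4 \pi$, being a uniform limit of metrics of curvature $1$.
Thus $r [v^y] \to 1$, and (i) gives
\[ y^{-1} r_{\Sigma^y} \to 1, \qquad h^y \to \gamma_\infty, \qquad r_{\Sigma^y} \tr \chi_{\Sigma^y} \to 2 . \]

By (iii) and \eqref{eq.E}, the Hawking masses converge to
\[ E_{\rm B} = \frac{1}{8 \pi} \int_{\mc{S}} e^{-w} \Big( 2m + M_1 - \frac{1}{2} \langle N_1, dw \rangle \Big) dV_{\gamma_1} . \]
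Here $\| w \|_{L^\infty}$ and $\| (dw, M_1, N_1) \|_{L^2}$ are $O (\Gamma)$, and $\gamma_1$ has area $4 \pi + O (\Gamma)$.
Therefore $| E_{\rm B} - m | \lesssim \Gamma$.

By \eqref{eq.Xi}, the tensors $\Xi [v^y]$ converge in $L^2$ to a limit $\Xi$, with $\| \Xi + \gamma_1 \|_{L^2} \lesssim \Gamma$.
By (ii), this is the limit in \eqref{eq.bondi}.
As $\gamma_1$ is conformal to $\gamma_\infty$, we get $\| \hat{\Xi} \|_{L^2} \lesssim \Gamma$, that is, $| \dot{E}_{\rm B} | \lesssim \Gamma^2$.

Finally, (iv) shows that, in $H^{-1/2}$,
\[ ( r_{\Sigma^y}^2 K_{\Sigma^y} - 1 ) \, dV_{h^y} = K_{\Sigma^y} \, dV_{g_{\Sigma^y}} - dV_{h^y} \to e^{2w} \, dV_{\gamma_1} - dV_{\gamma_\infty} = 0 . \]
The metrics $h^y$ are uniformly comparable to $\gamma_0$.
So their $L^2$- and $H^1$-norms of \emph{scalar} functions are uniformly equivalent to those of $\gamma_0$, and by interpolation the same is true for $H^{1/2}$.
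By duality, $\| F \|_{H^{-1/2} (h^y)} \simeq \| F \, dV_{h^y} \|_{H^{-1/2}}$, which proves \eqref{eq.round}.
\end{proof}

\section{Convergence Estimates} \label{sect.convergence}

\subsection{The Geometry of a Graph} \label{sect.graph}

In this subsection, all contractions use $g$.
Let $\Sigma = \{ s = f \}$, and regard $f$ as a function on $\mc{N}$ that is constant on the generators.
Write $p = \nabla f$.
Unprimed quantities are computed on the level spheres and then restricted to $\Sigma$.
Primed quantities belong to $\Sigma$, with its tangent frame and null normals
\[ e_a = \partial_a + p_a L, \qquad L' = L, \qquad \ul{L}' = \ul{L} + 2p + | p |^2 L . \]
Directly from the definitions,
\[ g' = g, \qquad \chi' = \chi, \qquad \rho' = \rho + 2 \beta (p) + \alpha (p, p) . \]
By \eqref{eq.frame},
\[ D_{e_a} e_b = \nabla_a \partial_b + ( p_a \chi_b{}^c + p_b \chi_a{}^c ) \partial_c + \tfrac{1}{2} \chi_{ab} \ul{L} + ( \tfrac{1}{2} \ul{\chi}_{ab} + \partial_a \partial_b f - p_a \zeta_b - p_b \zeta_a ) L . \]
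Pairing this with $- \ul{L}'$ gives
\begin{equation} \label{eq.chibar}
\ul{\chi}'_{ab} = \ul{\chi}_{ab} + 2 \nabla^2_{ab} f - 2 p_a ( \zeta + \chi \cdot p )_b - 2 p_b ( \zeta + \chi \cdot p )_a + | p |^2 \chi_{ab} .
\end{equation}
Since $\partial_c g'_{ab} = \partial_c g_{ab} + 2 p_c \chi_{ab}$, the Christoffel symbols of $g'$ exceed those of $g$ by $p_a \chi_b{}^c + p_b \chi_a{}^c - p^c \chi_{ab}$.
Hence, for any $s$-dependent $1$-form $\xi$,
\begin{equation} \label{eq.div}
\dv' ( \xi |_\Sigma ) = \dv \xi + p^a \partial_s \xi_a - 2 \hat{\chi} (p, \xi) .
\end{equation}

\begin{proposition} \label{thm.identity}
On any cut,
\begin{equation} \label{eq.identity}
K' + \tfrac{1}{4} \theta \tr \ul{\chi}' = \mu - \tfrac{1}{2} \langle \nabla \theta, p \rangle + 2 \hat{\chi} (\zeta, p) + \tfrac{1}{2} | \hat{\chi} |^2 | p |^2 + \dv' ( \zeta + \hat{\chi} \cdot p ) .
\end{equation}
\end{proposition}

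\begin{proof}
We use $| \hat{\chi} \cdot p |^2 = \frac{1}{2} | \hat{\chi} |^2 | p |^2$, which holds in two dimensions, and abbreviate
\[ T = \langle \hat{\chi}, \nabla^2 f \rangle - 2 \beta (p) - \alpha (p, p) - \theta \hat{\chi} (p, p) . \]
The Gauss equation \eqref{eq.gauss} on $\Sigma$, with \eqref{eq.chibar} and the formula for $\rho'$, gives
\[ K' + \tfrac{1}{4} \theta \tr \ul{\chi}' = \mu + \dv \zeta + T - 2 \hat{\chi} (\zeta, p) - \tfrac{1}{2} | \hat{\chi} |^2 | p |^2 . \]
On the other hand, apply \eqref{eq.div} to $\zeta_a$ and to $\hat{\chi}_a{}^b \partial_b f$.
By \eqref{eq.transport} and \eqref{eq.codazzi},
\begin{align*}
\dv' \zeta &= \dv \zeta - \beta (p) - \tfrac{1}{2} \theta \zeta (p) - 3 \hat{\chi} (\zeta, p), \\
\dv' ( \hat{\chi} \cdot p ) &= T + \beta (p) + \tfrac{1}{2} \theta \zeta (p) - \hat{\chi} (\zeta, p) + \tfrac{1}{2} \langle \nabla \theta, p \rangle - | \hat{\chi} |^2 | p |^2 .
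\end{align*}
Subtracting these two equations from the previous one yields \eqref{eq.identity}.
\end{proof}

\subsection{Proof of Lemma \ref{thm.convergence}}

Take $f = \lambda e^v$, and return to contracting with $\gamma$.
In this proof, constants may depend on $\| v \|_{C^2}$ and on the cone, but not on $\lambda$.
By Lemma \ref{thm.limits}, $\gamma |_\Sigma \to \gamma_1$ uniformly, and $\Psi |_\Sigma \to \Psi_1$ in $L^2$ for each field $\Psi$ in part (b).
The rates depend only on $\min v$.
In particular, $\nabla^2 v |_\Sigma \to \nabla^2_{\gamma_1} v$ in $L^2$.
By Theorem \ref{thm.input}, $H |_\Sigma$ and $Z |_\Sigma$ stay bounded in $L^4$.

We have $\lambda^{-2} g_\Sigma = e^{2v} \gamma |_\Sigma$ and $\lambda \tr \chi_\Sigma = s \theta = 2 + s^{-1} \tr H$, which gives (i).
Next, on $\Sigma$,
\[ df = s \, dv, \qquad p = s^{-1} \nabla v, \qquad \nabla^2 f = s ( \nabla^2 v + dv \otimes dv ), \]
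where $\nabla v$ is the $\gamma$-gradient.
The normal conjugate to $e^v L$ is $e^{-v} \ul{L}'$.
So \eqref{eq.chibar} gives
\[ \lambda^{-1} \ul{\chi}_\Sigma = s^{-1} \ul{\chi}' = \ul{H} - \gamma + 2 \nabla^2 v - 2 \, dv \otimes dv + | dv |^2 \gamma + s^{-1} O ( 1 + | H | + | Z | ), \]
and (ii) follows.

Now multiply \eqref{eq.identity} by $dV_{g_\Sigma} = s^2 \, dV_\gamma$.
The Hodge star on $1$-forms is conformally invariant, and $\dv \xi \, dV = d {\star} \xi$.
We obtain
\begin{equation} \label{eq.form}
\big( K_\Sigma + \tfrac{1}{4} \tr \chi_\Sigma \tr \ul{\chi}_\Sigma \big) \, dV_{g_\Sigma} = \lambda^{-1} e^{-v} W \, dV_\gamma + \lambda^{-1} d ( \eta |_\Sigma ),
\end{equation}
where
\begin{align*}
W &= 2m + M - \tfrac{1}{2} \langle N, dv \rangle + s^{-1} \big( 2 \hat{H} (Z, \nabla v) + \tfrac{1}{2} | \hat{H} |^2 | dv |^2 \big), \\
\eta &= e^{-v} \, {\star} ( Z + \hat{H} \cdot \nabla v ) .
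\end{align*}
Here $W |_\Sigma \to 2m + M_1 - \frac{1}{2} \langle N_1, dv \rangle$ in $L^2$.
The exact term in \eqref{eq.form} integrates to zero, so \eqref{eq.hawking} and (i) imply (iii).

For (iv), observe that, with convergence of the coefficients in $L^2$,
\[ - \tfrac{1}{4} \tr \chi_\Sigma \tr \ul{\chi}_\Sigma \, dV_{g_\Sigma} = - \tfrac{1}{4} s \theta \tr_\gamma ( \lambda^{-1} \ul{\chi}_\Sigma ) \, dV_\gamma \to - \tfrac{1}{2} \tr_{\gamma_1} \Xi [v] \, dV_{\gamma_1}, \]
and that $- \frac{1}{2} \tr_{\gamma_1} \Xi [v] = \mc{K}_1 - \Delta_{\gamma_1} v$.
By \eqref{eq.form}, it remains to bound $d ( \eta |_\Sigma )$ in $H^{-1/2}$ independently of $\lambda$.
On $(0, 1) \times \mc{S}$, we have
\[ | \eta | + | \partial_t \eta | + | \nabla_{\gamma_0} \eta | \lesssim | ( \nabla H, \nabla Z, \nabla_t H, \nabla_t Z ) | + ( | H | + | Z | ) ( 1 + | H | + | \Theta | ) . \]
The right-hand side lies in $L^2_{t, x}$, because $H, Z \in L^{\infty, 2}_{x, t}$ and $H, \Theta \in L^{2, \infty}_{x, t}$.
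Thus $\eta$ is bounded in the ordinary $H^1$-space of the fixed smooth cylinder $( (0, 1) \times \mc{S}, dt^2 + \gamma_0 )$.

The cut is the graph of $t_\Sigma = 1 - \lambda^{-1} e^{-v}$.
For large $\lambda$, the maps $(\tau, x) \mapsto ( \tau \, t_\Sigma (x), x )$ from the cylinder onto the region below the cut are uniformly bi-Lipschitz.
The classical trace theorem therefore bounds $\eta |_\Sigma$ in $H^{1/2} (\gamma_0)$.
Hence $d ( \eta |_\Sigma )$ is bounded in $H^{-1/2}$, and (iv) is proved. \qed

\begin{remark}
The torsion bound noted in \cite{AS2} also follows.
By \eqref{eq.frame}, the torsion of $\Sigma$ is $\zeta_\Sigma = \zeta + \chi \cdot p - dv = s^{-1} ( Z + H \cdot \nabla v )$, so $\lambda \zeta_\Sigma \to e^{-v} ( Z_1 + H_1 \cdot \nabla v )$ in $L^2$.
This limit is $\| \cdot \|_\ast$-continuous in $v$, since $\| H_1 \|_{L^4} \lesssim \Gamma$ by Fatou's lemma.
If it is added to Lemma \ref{thm.convergence} before the $y_n$ are chosen, then $r_{\Sigma^y} \zeta_{\Sigma^y}$ has an $L^2$-limit of size $O (\Gamma)$.
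\end{remark}

\section{Construction of the Distortion Functions} \label{sect.distortion}

\subsection{Nearly Round Spheres}

We begin with a statement about one smooth metric.
A bar denotes the mean value.

\begin{lemma} \label{thm.unif}
Let $h$ be a smooth metric on $\mc{S}$ which satisfies \eqref{eq.sobolev}, and whose curvature satisfies $\| K - 1 \|_{L^2} \leq \eps$.
If $\eps$ is small in terms of $C_0$, then the following hold, with constants depending only on $C_0$:
\begin{itemize}
\item There is a smooth $w$, with $\| w \|_{L^\infty} \lesssim \eps$, such that $e^{2w} h$ has curvature $1$.
\item For all smooth functions $u$,
\begin{equation} \label{eq.elliptic}
\| \nabla^2 u \|_{L^2} + \| du \|_{L^4} + \| u - \bar{u} \|_{L^\infty} \lesssim \| \Delta u \|_{L^2}, \qquad \| du \|_{L^\infty} \lesssim \| \Delta u \|_{L^\infty} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By the Gauss--Bonnet theorem, the area of $h$ is $A = 4 \pi + O (\eps)$.

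\emph{Step 1: The first eigenvalue.}
Bochner's formula reads
\[ \int \big( | \nabla^2 u |^2 + | du |^2 \big) = \int (\Delta u)^2 - \int (K - 1) | du |^2 . \]
The last integral is at most $\eps \| du \|_{L^4}^2$ in absolute value.
Applying \eqref{eq.sobolev} to $| du |$ gives
\begin{equation} \label{eq.bochner}
(1 - C \eps) \int \big( | \nabla^2 u |^2 + | du |^2 \big) \leq \int (\Delta u)^2 .
\end{equation}
This bounds the first two terms in \eqref{eq.elliptic}.
Since $| \nabla^2 u |^2 \geq \frac{1}{2} (\Delta u)^2$, it also shows that the first positive eigenvalue of $- \Delta$ satisfies $\lambda_1 \geq 2 - C \eps$.

\emph{Step 2: The conformal factor in $H^1$.}
By the classical uniformization theorem, $h = \psi^2 | dx |^2$ for a smooth $\psi > 0$ and a diffeomorphism $x : \mc{S} \to \Sph^2 \subset \R^3$.
Equivalently, $X = \psi \cdot (1, x)$ embeds $(\mc{S}, h)$ isometrically as a cut of the future light cone of $\R^{1, 3}$.
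Time-preserving Lorentz transformations take such embeddings to such embeddings, and $\int X \, dV_h$ is future timelike.
After a boost, we may therefore assume that
\begin{equation} \label{eq.balance}
\int \psi x \, dV_h = 0 .
\end{equation}

Put $I = \int \psi^2$ and $J = \int | d \psi |^2$.
Multiply the curvature equation $\Delta \log \psi = \psi^{-2} - K$ by $\psi^2$ and integrate.
With \eqref{eq.sobolev}, this gives
\[ I = A + 2J - \int (K - 1) \psi^2 = A + 2J + O ( \eps (I + J) ) . \]
On the other hand, $| d (\psi x) |^2 = | d \psi |^2 + 2$.
By \eqref{eq.balance}, the components of $\psi x$ have mean zero, so
\[ (2 - C \eps) I \leq \lambda_1 I \leq 2A + J . \]
These two relations imply $3J \leq C \eps (I + J)$.
Hence $I + J \lesssim 1$, and then $J + | I - A | \lesssim \eps$.
Now $\| \psi - \bar{\psi} \|_{L^2}^2 \leq J / \lambda_1 \lesssim \eps$, so $A \bar{\psi}^2 = A + O (\eps)$.
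We conclude that
\begin{equation} \label{eq.psi}
\| \psi - 1 \|_{L^2} \lesssim \eps^{1/2}, \qquad \| \psi \|_{L^4} \lesssim 1 .
\end{equation}

\emph{Step 3: The conformal factor in $L^\infty$.}
We now work with the round metric $\mathring{h} = | dx |^2$, for which elliptic constants are universal.
The function $\phi = \log \psi$ solves $\mathring{\Delta} \phi = 1 - K e^{2 \phi}$, and
\[ \int | K e^{2 \phi} |^{3/2} \, dV_{\mathring{h}} = \int | K |^{3/2} \psi \, dV_h \leq \| K \|_{L^2 (h)}^{3/2} \| \psi \|_{L^4 (h)} \lesssim 1 . \]
Since $W^{2, 3/2} \subset L^\infty$, the oscillation of $\phi$ is bounded.
As $\int e^{2 \phi} \, dV_{\mathring{h}} = A$, so is $\phi$ itself.
Thus $h \simeq \mathring{h}$, and \eqref{eq.psi} gives $\| \phi \|_{L^2} + \| \mathring{\Delta} \phi \|_{L^2} \lesssim \eps^{1/2}$.
It follows that $\| \phi \|_{L^\infty} \lesssim \eps^{1/2}$.

Consequently,
\[ ( \mathring{\Delta} + 2 ) \phi = (1 - K) e^{2 \phi} - ( e^{2 \phi} - 1 - 2 \phi ) \]
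is $O (\eps)$ in $L^2$.
Also, \eqref{eq.balance} says that $\int x e^{3 \phi} \, dV_{\mathring{h}} = 0$, so $\int x \phi \, dV_{\mathring{h}} = O (\eps)$.
The components of $x$ span the kernel of $\mathring{\Delta} + 2$.
Hence $\| \phi \|_{L^\infty} \lesssim \| \phi \|_{H^2 (\mathring{h})} \lesssim \eps$, and we take $w = - \phi$.

The two $L^\infty$-bounds in \eqref{eq.elliptic} are standard for $\mathring{h}$.
They carry over to $h$, because $\mathring{\Delta} u = e^{2 \phi} \Delta u$ and $\phi$ is bounded.
\end{proof}

\subsection{Proof of Lemma \ref{thm.distortion}}

Take $t_n$ from Lemma \ref{thm.limits}(c).
Let $\nabla^{(n)}$ and $\Delta^{(n)}$ be the connection and the Laplacian of $\gamma_{t_n}$.
After discarding finitely many terms, Lemma \ref{thm.unif} applies to every $\gamma_{t_n}$, with $\eps \lesssim \Gamma$ and a uniform Sobolev constant.
For fixed smooth $u$, we have $(\nabla^{(n)})^2 u \to \nabla^2_{\gamma_1} u$ in $L^2$.
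Letting $n \to \infty$ in \eqref{eq.elliptic} therefore gives
\begin{equation} \label{eq.elliptic_inf}
\| \nabla^2_{\gamma_1} u \|_{L^2} + \| du \|_{L^4} \lesssim \| \Delta_{\gamma_1} u \|_{L^2}, \qquad u \in C^\infty (\mc{S}) .
\end{equation}

Lemma \ref{thm.unif} provides smooth $w_n$ such that $e^{2 w_n} \gamma_{t_n}$ has curvature $1$, with
\[ \Delta^{(n)} w_n = \mc{K}_{t_n} - e^{2 w_n}, \qquad \| w_n \|_{L^\infty} \lesssim \Gamma . \]
By \eqref{eq.elliptic}, the $w_n$ are bounded in $W^{1, 4}$.
Passing to a subsequence, we may assume that $w_n \to w$ uniformly.
Then $e^{2 w_n} \gamma_{t_n} \to e^{2w} \gamma_1$ uniformly, which is the last claim of the lemma.
Moreover,
\[ \Delta^{(n)} w_n \to F := \mc{K}_1 - e^{2w} \ \text{ in } L^2, \qquad \| F \|_{L^2} + \| w \|_{L^\infty} \lesssim \Gamma, \qquad \int F \, dV_{\gamma_1} = 0 . \]

The difference $\Delta_{\gamma_1} w_n - \Delta^{(n)} w_n$ contains the product of $\Theta_{t_n} - \Theta_1$ with $d w_n$, and we have no pointwise bound on $d w_n$.
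We correct for this by solving one linear equation.
Set $\delta_n = \| \Theta_{t_n} - \Theta_1 \|_{L^2}$, so that $\delta_n \to 0$.
Choose smooth functions $F_n$ with
\[ F_n \to F \ \text{ in } L^2, \qquad \delta_n \| F_n \|_{L^\infty} \to 0, \qquad \int F_n \, dV_{\gamma_{t_n}} = 0 . \]
To do so, take any smooth sequence approximating $F$, repeat its terms often enough, and subtract the $\gamma_{t_n}$-means, which tend to zero.
Define the smooth function $v_n$ by
\[ \Delta^{(n)} v_n = F_n, \qquad \int ( v_n - w_n ) \, dV_{\gamma_{t_n}} = 0 . \]
By \eqref{eq.elliptic},
\begin{gather*}
\| v_n - w_n \|_{L^\infty} \lesssim \| F_n - \Delta^{(n)} w_n \|_{L^2} \to 0, \\
\| \nabla^2_{\gamma_1} v_n - (\nabla^{(n)})^2 v_n \|_{L^2} \lesssim \delta_n \| d v_n \|_{L^\infty} \lesssim \delta_n \| F_n \|_{L^\infty} \to 0 .
\end{gather*}
The first line shows that $v_n \to w$ uniformly.
The Hessians $(\nabla^{(n)})^2 v_n$ are bounded in $L^2$ by \eqref{eq.elliptic}, and $\gamma_{t_n} \to \gamma_1$ uniformly.
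Taking traces in the second line thus shows that $\Delta_{\gamma_1} v_n \to F$ in $L^2$.

Finally, apply \eqref{eq.elliptic_inf} to $v_n - v_k$ and to $v_n$.
We find that the sequence is $\| \cdot \|_\ast$-Cauchy, and that $\limsup \| v_n \|_\ast \lesssim \| F \|_{L^2} + \| w \|_{L^\infty} \lesssim \Gamma$.
Discarding finitely many terms completes the proof of Lemma \ref{thm.distortion}, and with it the proof of Theorem \ref{thm.main}. \qed

\end{document}
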